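\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\bR}{\mathbf R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
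\DeclareMathOperator{\Gr}{Gr}

\title[Higher singularities beyond complete intersections]{Higher Du Bois and higher rational singularities beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Laza conjectured, and Chen, Dirks and Musta\c{t}\u{a} proved, that $k$-Du Bois local complete intersections are $(k-1)$-rational. We show that this fails for general varieties, even with the original, strict, definitions in terms of K\"ahler differentials. We construct an isolated Gorenstein singularity which is strict $1$-Du Bois but not rational, and strict $1$-Du Bois singularities of arbitrarily large geometric genus which are not log canonical for any boundary. We also give the first examples of strict $k$-rational singularities for $k=1,2,3$, and of strict $k$-Du Bois singularities for $k=2,3,4$, which are not local complete intersections.
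\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to test the original definitions of higher Du Bois and higher rational singularities on varieties that are not local complete intersections (lci). Let $X$ be a complex variety, let $\DB^p_X$ be its $p$-th Du Bois complex, and let $f:\tilde X\to X$ be a strong log resolution with reduced exceptional divisor $E$. Following \cite{SVV}, we call $X$ \textit{strict $k$-Du Bois}, respectively \textit{strict $k$-rational}, if the natural maps
\[ \Omega^p_X\to \DB^p_X, \qquad\text{respectively}\qquad \Omega^p_X\to \bR f_*\Omega^p_{\tilde X}(\log E), \]
are isomorphisms for $0\le p\le k$. Here $\Omega^p_X$ is the sheaf of K\"ahler $p$-forms. These are the notions introduced in \cite{MOPW}, \cite{JKSY} and \cite{FL-Saito}.

In the lci case the two scales of singularities interlace:
\[ \text{strict $k$-rational}\implies\text{strict $k$-Du Bois}\implies\text{strict $(k-1)$-rational}. \]
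The first implication holds for all varieties \cite[Corollary C]{SVV}. The second was conjectured for lci varieties by Friedman and Laza (\cite{FL-Saito}, \cite{FL-isolated}) and proved in \cite{CDM}. Our first result is that it breaks down without the lci hypothesis, already for $k=1$.

\begin{theorem}\label{theorem:counterexample}
There are strict $1$-Du Bois varieties whose singularities are not rational. More precisely:
\begin{enumerate}
\item There is a normal Gorenstein isolated singularity of dimension $27$ which is strict $1$-Du Bois and not rational.
\item For every $s\ge2$, there is a normal Cohen--Macaulay isolated singularity $X$ which is strict $1$-Du Bois, has geometric genus
\[ \dim_\CC R^{\dim X-1}f_*\cO_{\tilde X}=3s, \]
and carries no effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical.
\end{enumerate}
\end{theorem}

\noindent A different definition of $k$-Du Bois singularities is proposed in \cite{SVV}, and it is observed there that the second implication fails for it. That definition puts no condition on the K\"ahler differentials. Controlling their torsion and cotorsion is the main difficulty in Theorem \ref{theorem:counterexample}.

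A more basic question is whether the strict notions occur at all outside the lci setting. This was a motivation for the local vanishing theorem of Shen, Venkatesh and Vo \cite{SVV-toric}, which shows that a non-simplicial toric variety is never strict $1$-rational. Satriano and Shen \cite{SS} proved that a strict $1$-Du Bois variety with finite quotient singularities is smooth, so simplicial toric varieties give no examples either. The first non-lci strict $1$-Du Bois varieties were found only recently. They are the generic determinantal varieties, by a theorem of Kim, Perlman and Raychaudhury \cite{KPR}, obtained independently by Chen, Dirks and Olano. These have rational singularities, but they are neither strict $2$-Du Bois nor strict $1$-rational \cite{KPR}. As far as we know, no non-lci variety with either of these last two properties was known.

\begin{theorem}\label{theorem:examples}
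Let $V$ be the Grassmannian $\Gr(2,n)$ with $n\ge5$, the spinor tenfold, or the Cayley plane, in its minimal homogeneous embedding. Set $q=2$, $3$ or $4$ respectively. The affine cone $X$ over $V$ is not a local complete intersection, and:
\begin{enumerate}
\item $X$ is strict $k$-Du Bois if and only if $k\le q$.
\item $X$ is strict $k$-rational if and only if $k\le q-1$.
\end{enumerate}
\end{theorem}

\noindent Taking linear sections, we also get a non-lci strict $1$-rational singularity of dimension four (Corollary \ref{corollary:dimension-four}).

The singularities in Theorem \ref{theorem:counterexample} are cones over zero loci of vector bundles $\cF^\vee\boxtimes\cO(2)$ on $\PP^n\times\PP^{b-1}$, with $b$ much larger than $n$. The bundle $\cF$ is a syzygy in a complex of Eagon--Northcott type. It has no cohomology in a range of negative twists, which yields the vanishing of the higher cohomology of $\DB^1_X$ even though the zero locus is not Fano. Its generators have no linear relations, which yields the absence of torsion in $\Omega^1_X$. Theorem \ref{theorem:examples} is deduced from Bott's theorem, applied to the symmetric powers of the conormal bundle. In both proofs we study the K\"ahler differentials of a cone through the conormal bundle of its base, an approach that goes back to Wahl; see \cite{GR}.

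\textbf{Outline of the paper.} Section \ref{section:preliminaries} translates the two strict conditions into statements about the base of a cone. We construct $\cF$ in Section \ref{section:bundle}, study its zero loci in Section \ref{section:zero-loci}, and prove Theorem \ref{theorem:counterexample} in Section \ref{section:proof-1}. Theorem \ref{theorem:examples} is proved in Section \ref{section:proof-2}, which depends only on Section \ref{section:preliminaries}.

\section{Preliminaries}\label{section:preliminaries}

We work over $\CC$. A sheaf has \textit{no higher cohomology} if its $H^i$ vanishes for all $i>0$, and \textit{no cohomology} if its $H^0$ vanishes as well.

\subsection{Remarks about cones}

Let $V$ be a smooth, connected, projectively normal subvariety of a projective space, which is not a linear subspace. Let $R$ be its homogeneous coordinate ring, $\fm$ the irrelevant ideal, and $X=\Spec R$. For a sheaf $\cA$ on $V$, put $\Gamma_*(\cA)=\bigoplus_{m\in\ZZ}H^0(V,\cA(m))$.

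\begin{remark}\label{remark:cones}
The blow-up $f:\tilde X\to X$ of the vertex is a strong log resolution. It is the total space $\pi:\tilde X\to V$ of $\cO_V(-1)$, and $E$ is the zero section.
\begin{enumerate}[(a)]
\item We have $\Omega^1_{\tilde X}(\log E)=\pi^*\cP_V$, where $\cP_V$ is the extension of $\cO_V$ by $\Omega^1_V$ with class $c_1(\cO_V(1))$. Thus there are exact sequences
\begin{equation}\label{equation:atiyah}
0\to\Omega^p_V\to\textstyle\bigwedge^p\cP_V\to\Omega^{p-1}_V\to0.
\end{equation}
\item The graded module $\Omega^p_R$ lives in degrees $\ge p$, and its associated sheaf is $\bigwedge^p\cP_V$. The natural map $\Omega^p_R\to\Gamma_*(\bigwedge^p\cP_V)$ is restriction of forms to the complement of the vertex.
\item If $V$ lies in a smooth subvariety $P$ of the same projective space, with conormal bundle $N^\vee$, there is an exact sequence
\begin{equation}\label{equation:conormal}
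0\to N^\vee\to\cP_P|_V\to\cP_V\to0.
\end{equation}
\end{enumerate}
\end{remark}

The vanishing conditions in the next lemma are those of \cite[Section 7]{SVV}.

\begin{lemma}\label{lemma:criterion}
With the above notation:
\begin{enumerate}
\item $X$ is strict $k$-Du Bois if and only if $\bigwedge^p\cP_V(m)$ has no higher cohomology for $m\ge1$ and $0\le p\le k$, and the map $\Omega^p_R\to\Gamma_*(\bigwedge^p\cP_V)_{\ge1}$ is bijective for $1\le p\le k$.
\item $X$ is strict $k$-rational if and only if $\bigwedge^p\cP_V(m)$ has no higher cohomology for $m\ge0$ and $0\le p\le k$, and the map $\Omega^p_R\to\Gamma_*(\bigwedge^p\cP_V)_{\ge0}$ is bijective for $1\le p\le k$.
\end{enumerate}
\end{lemma}

Here and below, twists are applied after taking exterior powers.

\begin{proof}
By the projection formula for $\pi$, we have
\begin{align*}
R^if_*\Omega^p_{\tilde X}(\log E)&=\bigoplus_{m\ge0}H^i\big(V,\textstyle\bigwedge^p\cP_V(m)\big),\\
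R^if_*\Omega^p_{\tilde X}(\log E)(-E)&=\bigoplus_{m\ge1}H^i\big(V,\textstyle\bigwedge^p\cP_V(m)\big).
\end{align*}
For $i=0$ these modules are torsion-free, so the natural maps from $\Omega^p_R$ are determined by their restrictions to the smooth locus. This proves (2). For (1), we use the exact triangle \cite[Example 7.25]{PS}
\[ \bR f_*\Omega^p_{\tilde X}(\log E)(-E)\to\DB^p_X\to\DB^p_{\{0\}}\xrightarrow{+1}. \]
For $p\ge1$ the third term is zero. For $p=0$, the triangle gives $\mathcal H^0\DB^0_X=\cO_X$ and $\mathcal H^i\DB^0_X=R^if_*\cO_{\tilde X}(-E)$ for $i>0$.
\end{proof}

\subsection{Resolutions and regularity}

We record the elementary tools used in our computations.

\begin{remark}\label{remark:tools}
\begin{enumerate}[(a)]
\item Let $0\to\cA_t\to\dots\to\cA_0\to\cA\to0$ be an exact sequence of sheaves. If $H^{i+l}(\cA_l)=0$ for all $l$, then $H^i(\cA)=0$. If the $\cA_l$ have no higher cohomology, then neither does $\cA$, and the sequence stays exact on global sections.
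\item An exact sequence of vector bundles $0\to\cA\to\cB\to\mathcal C\to0$ gives a resolution of $\bigwedge^j\mathcal C$ whose $l$-th term is $\Sym^l\cA\otimes\bigwedge^{j-l}\cB$, for $0\le l\le j$.
\item If a sheaf $\cA$ on $\PP^n$ is $a$-regular, then $H^i(\cA(m))=0$ for $i>0$ and $m\ge a-i$. The tensor product of an $a$-regular and an $a'$-regular vector bundle is $(a+a')$-regular. Hence the $i$-th exterior power of an $a$-regular bundle is $ia$-regular. See \cite[Section 1.8]{Laz}.
\end{enumerate}
\end{remark}

\section{A vector bundle on projective space}\label{section:bundle}

Fix $s\ge2$ and $\kappa\in\{0,1\}$, and set
\[ n=3s+\kappa-1,\qquad r=s(2n+1). \]
The value $\kappa=0$ will give (1) in Theorem \ref{theorem:counterexample}, and $\kappa=1$ will give (2).

On $\PP^n$, consider the surjection from $\cA=\cO(-1)^{\oplus (n+2)}$ to $\cB=\cO^{\oplus2}$ with matrix
\[ \begin{pmatrix}x_0&x_1&\cdots&x_n&0\\0&x_0&\cdots&x_{n-1}&x_n\end{pmatrix}. \]
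A map of vector bundles determines a family of complexes $\mathcal C^i$ of Eagon--Northcott type, due to Buchsbaum--Eisenbud and Kirby. They are exact wherever the map is surjective \cite[Section A2.6, Theorem A2.10]{Eis}. In our case $\mathcal C^2$ is the exact sequence
\begin{multline*}
0\to(\Sym^{n-2}\cB)^\vee\otimes{\textstyle\bigwedge^{n+2}}\cA\to\dots\to\cB^\vee\otimes{\textstyle\bigwedge^5}\cA\to{\textstyle\bigwedge^4}\cA\\
\to{\textstyle\bigwedge^2}\cA\to\cB\otimes\cA\to\Sym^2\cB\to0.
\end{multline*}
Note that $\bigwedge^3\cA$ does not appear. We twist this sequence by $\cO(1)$, take the direct sum of $s$ copies, and break the result into three exact sequences of vector bundles:
\begin{gather}
0\to\cF\to\cO^{\oplus2s(n+2)}\to\cO(1)^{\oplus3s}\to0,\label{equation:F}\\
0\to\cF'\to\cO(-1)^{\oplus s\binom{n+2}{2}}\to\cF\to0,\label{equation:generators}\\
0\to\mathcal L_{n-2}\to\dots\to\mathcal L_0\to\cF'\to0.\label{equation:relations}
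\end{gather}
Here $\mathcal L_l$ is a direct sum of copies of $\cO(-3-l)$. By \eqref{equation:F}, the bundle $\cF$ has rank $r$ and determinant $\cO(-3s)$, and $\cF^\vee$ is globally generated.

\begin{lemma}\label{lemma:bundle}
The following hold.
\begin{enumerate}
\item $H^0(\cF'(2))=0$, and $H^1(\cF'(m))=0$ for all $m\in\ZZ$.
\item $\cF$ is $2$-regular and $\cF\otimes\Omega^1_{\PP^n}$ is $3$-regular.
\item For $0\le j\le r$, the bundle $\bigwedge^{r-j}\cF(t)$ has no cohomology if $j-\kappa<t<3s$.
\item The only nonzero cohomology of $\bigwedge^{r-\kappa}\cF$ is $H^{n-\kappa}$, and it has dimension $(3s)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remark \ref{remark:tools}(a), applied to \eqref{equation:relations}, gives (1) and shows that $\cF'$ is $3$-regular. It then follows from \eqref{equation:generators} that $\cF$ is $2$-regular.

For the second half of (2), tensor the Euler sequence with $\cF$:
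\[ 0\to\cF\otimes\Omega^1_{\PP^n}\to\cF(-1)^{\oplus (n+1)}\to\cF\to0. \]
Since $\cF$ is $2$-regular, we get $H^i(\cF\otimes\Omega^1_{\PP^n}(3-i))=0$ for $i\ge2$. We also get that $H^1(\cF\otimes\Omega^1_{\PP^n}(2))$ is the cokernel of the multiplication map
\[ H^0(\cF(1))\otimes H^0(\cO(1))\to H^0(\cF(2)). \]
This map is surjective by \eqref{equation:generators}, because $H^1(\cF'(2))=0$.

We have $\bigwedge^{r-j}\cF\cong\bigwedge^j\cF^\vee(-3s)$. By Remark \ref{remark:tools}(b) for the dual of \eqref{equation:F}, this bundle has a resolution of length $j$ whose $l$-th term is a direct sum of copies of $\cO(-3s-l)$. If $j-\kappa<t<3s$, then $-n\le t-3s-l\le-1$ for $0\le l\le j$, which gives (3). If $j=\kappa$, the only term of the resolution with cohomology is the last one, $\cO(-n-1)^{\oplus(3s)^\kappa}$. This gives (4).
\end{proof}

\section{Zero loci in a Segre variety}\label{section:zero-loci}

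Keep the notation of Section \ref{section:bundle}, and set
\[ b=2r-2\kappa,\qquad P=\PP^n\times\PP^{b-1},\qquad \cG=\cF\boxtimes\cO(-2). \]
We embed $P$ by the Segre embedding, so a twist $(m)$ on $P$ means $\otimes\,\cO(m,m)$. Let $S=\CC[x_0,\dots,x_n,y_1,\dots,y_b]$ with its usual bigrading. The coordinate ring of $P$ is $T=\bigoplus_mS_{m,m}$.

The punctured cone over $P$ is the quotient of $(\CC^{n+1}\setminus0)\times(\CC^b\setminus0)$ by the free $\CC^*$-action generated by $\xi=\sum x_i\partial_{x_i}-\sum y_j\partial_{y_j}$. Therefore $\cP_P$ is the kernel of contraction with $\xi$:
\begin{equation}\label{equation:segre}
0\to\cP_P\to\cO(-1,0)^{\oplus (n+1)}\oplus\cO(0,-1)^{\oplus b}\to\cO\to0.
\end{equation}
Projecting to either summand, we obtain exact sequences
\begin{gather}
0\to\Omega^1_{\PP^n}\boxtimes\cO\to\cP_P\to\cO(0,-1)^{\oplus b}\to0,\label{equation:first-filtration}\\
0\to\cO\boxtimes\Omega^1_{\PP^{b-1}}\to\cP_P\to\cO(-1,0)^{\oplus (n+1)}\to0.\label{equation:second-filtration}
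\end{gather}

The following vanishing is the key point of the construction.

\begin{proposition}\label{proposition:vanishing}
For $m\ge1$ and $0\le i\le r$, the bundles
\[ {\textstyle\bigwedge^i}\cG(m),\qquad {\textstyle\bigwedge^i}\cG\otimes\cP_P(m),\qquad {\textstyle\bigwedge^i}\cG\otimes\cG(m) \]
have no higher cohomology.
\end{proposition}

\begin{proof}
In view of \eqref{equation:first-filtration}, it is enough to treat the bundles
\[ \big({\textstyle\bigwedge^i}\cF\otimes\mathcal H(m)\big)\boxtimes\cO(m-2i-e), \]
where $(\mathcal H,e)$ is one of $(\cO,0)$, $(\cO,1)$, $(\Omega^1_{\PP^n},0)$, $(\cF,2)$. We use the K\"unneth formula and distinguish three cases.

\textit{Case 1: $m-2i-e\ge0$.} The second factor has no higher cohomology, and we claim the same for the first. By Lemma \ref{lemma:bundle}(2) and Remark \ref{remark:tools}(c), the bundle $\bigwedge^i\cF$ is $2i$-regular and $\bigwedge^i\cF\otimes\cF$ is $(2i+2)$-regular. This settles $\mathcal H=\cO$ and $\mathcal H=\cF$. For $i\ge1$, the bundle $\bigwedge^i\cF\otimes\Omega^1_{\PP^n}$ is a direct summand of $\cF^{\otimes (i-1)}\otimes(\cF\otimes\Omega^1_{\PP^n})$. It is therefore $(2i+1)$-regular, and has no higher cohomology in twists $m\ge2i$. For $i=0$, the bundle $\Omega^1_{\PP^n}(m)$ has no higher cohomology since $m\ge1$.

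\textit{Case 2: $-b<m-2i-e<0$.} The second factor has no cohomology.

\textit{Case 3: $m-2i-e\le-b$.} Put $j=r-i$, so that the inequality reads
\[ m+2j\le2\kappa+e. \]
As $m\ge1$ and $e\le2$, we get $j\le\kappa$ and $m\le4$. Since $3s\ge6$, Lemma \ref{lemma:bundle}(3) shows that $\bigwedge^i\cF(m)$ and $\bigwedge^i\cF(m+1)$ have no cohomology. So the first factor has no cohomology if $\mathcal H=\cO$ and, by \eqref{equation:F}, if $\mathcal H=\cF$. If $\mathcal H=\Omega^1_{\PP^n}$, then $e=0$ and so $j<\kappa$. In this case $\bigwedge^i\cF(m-1)$ has no cohomology either, and we conclude by the Euler sequence.
\end{proof}

Now let $V\subset P$ be the zero locus of a general section of $\cG^\vee$. This bundle is globally generated, so $V$ is either empty or smooth of pure dimension
\[ d=n+b-1-r=n+r-2\kappa-1. \]
Its conormal bundle is $N^\vee=\cG|_V$, and we have the Koszul resolution
\begin{equation}\label{equation:koszul}
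0\to{\textstyle\bigwedge^r}\cG\to\dots\to\cG\to\cO_P\to\cO_V\to0.
\end{equation}
Let $J\subset T$ be the saturated ideal of $V$, and let $R=T/J$.

\begin{lemma}\label{lemma:invariants}
The variety $V$ is nonempty, connected and projectively normal, and $R$ is Cohen--Macaulay. Moreover:
\begin{enumerate}
\item $\omega_V\cong\cO(-\kappa,2\kappa)|_V$ and $h^d(\cO_V)=(3s)^\kappa$.
\item For $m\ge1$, the bundles $\cO_V(m)$, $N^\vee(m)$ and $\cP_V(m)$ have no higher cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute $H^*(\cO_V)$ from \eqref{equation:koszul}, where $\bigwedge^i\cG=\bigwedge^i\cF\boxtimes\cO(-2i)$. For $0<i<r-\kappa$ the second factor has no cohomology. For $i>r-\kappa$ the first factor has none, by Lemma \ref{lemma:bundle}(3). For $i=r-\kappa$ the second factor is $\cO(-b)$. By Lemma \ref{lemma:bundle}(4), this term contributes a space of dimension $(3s)^\kappa$ in total degree
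\[ (n-\kappa)+(b-1)-(r-\kappa)=d. \]
Since $d>1$, it cannot cancel against $H^0(\cO_P)$. Hence $h^0(\cO_V)=1$, $h^d(\cO_V)=(3s)^\kappa$, and $H^i(\cO_V)=0$ for $0<i<d$. In particular $V$ is nonempty and connected. The formula for $\omega_V$ is adjunction, as $\det\cG^\vee=\cO(3s,2r)$.

Let $m\ge1$. Tensor \eqref{equation:koszul} with each of $\cO(m)$, $\cP_P(m)$ and $\cG(m)$. By Proposition \ref{proposition:vanishing} and Remark \ref{remark:tools}(a), the bundles $\cO_V(m)$, $\cP_P|_V(m)$ and $N^\vee(m)$ have no higher cohomology, and $T_m\to H^0(\cO_V(m))$ is surjective. Together with \eqref{equation:conormal}, this proves (2) and projective normality. Using Kodaira vanishing for $m<0$, we now have $H^i(\cO_V(m))=0$ for $0<i<d$ and all $m$. So $R$ is Cohen--Macaulay.
\end{proof}

\section{Proof of Theorem \ref{theorem:counterexample}}\label{section:proof-1}

By Lemmas \ref{lemma:criterion} and \ref{lemma:invariants}, what is left is to understand $\Omega^1_R$. We start from the ambient cone $\Spec T$, which is the variety of matrices of rank at most one. The module $\Omega^1_T$ is reflexive (\cite[Chapter 14]{BV}, \cite[Theorem A(1)]{KPR}), so
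\[ \Omega^1_T=\Gamma_*(\cP_P). \]
By \eqref{equation:segre}, the space $H^0(\cP_P\otimes\cO(a,a'))$ consists of the forms of bidegree $(a,a')$ in $\Omega^1_S$ whose contraction with $\xi$ is zero. In this way we view $\Omega^1_T$ inside $\Omega^1_S$.

\begin{lemma}\label{lemma:weight-one}
For every $m$, we have $H^0(\cP_P\otimes\cO(m+1,m))\subset\sum_lx_l\,\Omega^1_T$.
\end{lemma}

\begin{proof}
Use the grading by monomials. A section whose multidegree is the monomial $u$ has the form
\[ u\Big(\sum_{x_i\mid u}c_i\frac{dx_i}{x_i}+\sum_{y_j\mid u}c'_j\frac{dy_j}{y_j}\Big),\qquad\text{with}\quad\sum c_i=\sum c'_j. \]
If $m\le0$, it is zero. If $m\ge1$, it is a linear combination of the forms $\frac{u}{x_iy_j}\,d(x_iy_j)$ with $x_iy_j\mid u$. The monomial $u/(x_iy_j)$ has bidegree $(m,m-1)$, so it is the product of some $x_l$ with an element of $T$.
\end{proof}

\begin{lemma}\label{lemma:image}
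The image of $\Gamma_*(\cG\otimes\cP_P)\to\Gamma_*(\cP_P)=\Omega^1_T$ is contained in $J\,\Omega^1_T$.
\end{lemma}

\begin{proof}
By \eqref{equation:generators}, the bundle $\cG$ is a quotient of a direct sum $\cG_0$ of copies of $\cO(-1,-2)$, with kernel $\cG'=\cF'\boxtimes\cO(-2)$. We claim that $H^1(\cG'\otimes\cP_P(m))=0$ for all $m$. By \eqref{equation:second-filtration}, it suffices to check that $H^1$ vanishes for
\[ \cF'(m)\boxtimes\Omega^1_{\PP^{b-1}}(m-2)\qquad\text{and}\qquad\cF'(m-1)\boxtimes\cO(m-2). \]
No twist of $\cF'$ has a nonzero $H^1$, by Lemma \ref{lemma:bundle}(1). So the only possible contribution is $H^0(\cF'(2))\otimes H^1(\Omega^1_{\PP^{b-1}})$, for $m=2$. This vanishes by the same lemma.

It follows that $\Gamma_*(\cG_0\otimes\cP_P)\to\Gamma_*(\cG\otimes\cP_P)$ is surjective. The composite $\cG_0\to\cG\to\cO_P$ is given by polynomials $g$ of bidegree $(1,2)$ which vanish on $V$. So in degree $m$, the image in question is spanned by the products $g\eta$ with $\eta\in H^0(\cP_P\otimes\cO(m-1,m-2))$. Since $gx_l\in J$ for all $l$, Lemma \ref{lemma:weight-one} gives $g\eta\in J\,\Omega^1_T$.
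\end{proof}

\begin{proposition}\label{proposition:kahler}
The natural map $\Omega^1_R\to\Gamma_*(\cP_V)_{\ge1}$ is bijective.
\end{proposition}

\begin{proof}
Fix $m\ge1$. By Proposition \ref{proposition:vanishing}, the Koszul complex \eqref{equation:koszul} is exact on global sections after tensoring with $\cP_P(m)$. Thus
\[ H^0(\cG\otimes\cP_P(m))\to(\Omega^1_T)_m\to H^0(\cP_P|_V(m))\to0 \]
is exact. The second map kills $(J\,\Omega^1_T)_m$, so Lemma \ref{lemma:image} gives
\[ (\Omega^1_T/J\,\Omega^1_T)_m\cong H^0(\cP_P|_V(m)). \]
Tensoring the Koszul complex with $\cG(m)$ instead, we see that $H^0(\cG(m))\to H^0(N^\vee(m))$ is surjective. This map factors through $J_m$. Hence the image of $H^0(N^\vee(m))$ in $H^0(\cP_P|_V(m))$ is $d(J_m)$. Finally, $H^1(N^\vee(m))=0$ by Lemma \ref{lemma:invariants}, so \eqref{equation:conormal} gives
\[ H^0(\cP_V(m))=\big(\Omega^1_T/(J\,\Omega^1_T+dJ)\big)_m=(\Omega^1_R)_m.\qedhere \]
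\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:counterexample}]
Let $X=\Spec R$. By Lemma \ref{lemma:invariants}, it is normal and Cohen--Macaulay of dimension $d+1$, with an isolated singularity. It is strict $1$-Du Bois by Lemma \ref{lemma:criterion}(1), Lemma \ref{lemma:invariants}(2) and Proposition \ref{proposition:kahler}. On the other hand,
\[ R^df_*\cO_{\tilde X}=\bigoplus_{m\ge0}H^d(\cO_V(m))=H^d(\cO_V) \]
has dimension $(3s)^\kappa$, so the singularity is not rational.

For (1), take $\kappa=0$ and $s=2$. Then $V\subset\PP^5\times\PP^{43}$ has dimension $26$ and $\omega_V\cong\cO_V$. Hence $\omega_R=\Gamma_*(\omega_V)\cong R$, and $X$ is Gorenstein.

For (2), take $\kappa=1$. Suppose that $(X,\Delta)$ is log canonical with $\Delta$ effective, and write
\[ f^*(K_X+\Delta)=K_{\tilde X}+\tilde\Delta+cE, \]
where $\tilde\Delta$ is the strict transform and $c\le1$. Let $H$ be the hyperplane class of $V$. Restricting to $E\cong V$, we get
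\[ K_V+\tilde\Delta|_V+(1-c)H\equiv0, \]
so $K_V\cdot H^{d-1}\le0$. This is impossible, because $h^0(\omega_V)=3s\ge2$.
\end{proof}

\section{Proof of Theorem \ref{theorem:examples}}\label{section:proof-2}

In this section $V=G/Q$ is one of the varieties of Theorem \ref{theorem:examples}. Here $G$ is simple and simply connected, and $Q$ is the maximal parabolic subgroup attached to a simple root $\alpha$. Let $\omega$ be the corresponding fundamental weight and $\rho$ the half-sum of the positive roots. We will use a set $\Pi$ of simple roots and a second fundamental weight $\omega'$, listed below in Bourbaki's numbering.
\[
\begin{array}{c|c|c|c|c|c|c}
V&G&\dim V&q&\alpha&\Pi&\omega'\\\hline
\Gr(2,n)&A_{n-1}&2n-4&2&\alpha_2&\alpha_1,\alpha_2,\alpha_3&\omega_4\\
\text{spinor tenfold}&D_5&10&3&\alpha_5&\alpha_2,\dots,\alpha_5&\omega_1\\
\text{Cayley plane}&E_6&16&4&\alpha_1&\alpha_1,\dots,\alpha_5&\omega_6
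\end{array}
\]

Let $\Phi$ be the set of positive roots involving $\alpha$, with its usual partial order. We normalize the inner product so that roots have square length $2$.

\begin{remark}\label{remark:roots}
The following facts are read off from the Dynkin diagrams.
\begin{enumerate}[(a)]
\item For $\beta\in\Phi$ we have $\langle\omega,\beta\rangle=1$, and $\langle\rho,\beta\rangle$ is the height of $\beta$.
\item The set $\Pi$ has type $D_{q+1}$. Exactly $2q$ roots of $\Phi$ are supported on $\Pi$, and their heights take every value from $1$ to $2q-1$.
\item $\Phi$ contains one root $\beta_h$ of each height $h<q$, with $\beta_1=\alpha$, and two roots $\beta_q,\beta'_q$ of height $q$. We have $\langle\beta_q,\beta'_q\rangle=0$. Any other two distinct roots among these have inner product $1$.
\end{enumerate}
\end{remark}

We take $Q$ to contain the negative Borel subgroup. For a weight $\lambda$ which is dominant for the Levi factor, let $\cE_\lambda$ be the irreducible homogeneous bundle with highest weight $\lambda$. Thus $\cO_V(1)=\cE_\omega$.

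\begin{remark}\label{remark:bott}
We use two classical theorems.
\begin{enumerate}[(a)]
\item (Bott \cite{Bott}.) If $\langle\lambda+\rho,\beta\rangle=0$ for some $\beta\in\Phi$, then $\cE_\lambda$ has no cohomology. Otherwise it has exactly one nonzero cohomology group, which is an irreducible representation of $G$. Its degree is the number of $\beta\in\Phi$ with $\langle\lambda+\rho,\beta\rangle<0$.
\item (Kostant \cite{Kostant}.) We have $\Omega^p_V=\bigoplus_\Psi\cE_{-\sigma_\Psi}$. Here $\Psi$ runs over the lower order ideals of $\Phi$ with $p$ elements, which are the inversion sets of the minimal coset representatives of length $p$, and $\sigma_\Psi=\sum_{\beta\in\Psi}\beta$. Moreover, $\langle\rho-\sigma_\Psi,\beta\rangle>0$ for $\beta\in\Phi\setminus\Psi$. The only nonzero cohomology of $\Omega^p_V$ is $H^p$, whose dimension is the number of these ideals.
\end{enumerate}
\end{remark}

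We first deal with the K\"ahler differentials. Put $W=H^0(\cO_V(1))$. The variety $V$ is projectively normal and cut out by quadrics. Write its coordinate ring as $R=\Sym W/I$, and let $N^\vee$ be its conormal bundle in the ambient projective space.

\begin{lemma}\label{lemma:conormal}
The map $I\to\Gamma_*(N^\vee)$ is surjective. Moreover,
\[ H^i\big(V,(\Sym^jN^\vee)(m)\big)=0\qquad\text{for }0<i<2q,\quad 0\le j\le q,\quad m\in\ZZ. \]
\end{lemma}

\begin{proof}
Let $\mu$ be a dominant weight orthogonal to $\Pi$, and let $\lambda=\mu+t\omega$. If $\beta\in\Phi$ is supported on $\Pi$, then $\langle\lambda+\rho,\beta\rangle$ is $t$ plus the height of $\beta$. By Remarks \ref{remark:roots}(b) and \ref{remark:bott}(a), the bundle $\cE_\lambda$ has only $H^0$ if $t\ge0$, has no cohomology if $-2q<t<0$, and has cohomology only in degrees $\ge2q$ if $t\le-2q$.

Under the Levi factor, $W$ is a sum of three irreducible pieces. In the three cases, their dimensions are $(1,2n-4,\binom{n-2}2)$, $(1,10,5)$ and $(1,16,10)$. The first two pieces form the fiber of $\cP_V(1)$. The third, which has highest weight $\omega'-\omega$, is the fiber of $N^\vee(1)=\ker(W\otimes\cO_V\to\cP_V(1))$. Hence $N^\vee=\cE_{\omega'-2\omega}$.

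For the semisimple part of the Levi factor, this third piece is $\bigwedge^2\CC^{n-2}$, a five-dimensional representation of $\mathrm{SL}_5$, or the vector representation of $\mathrm{Spin}_{10}$. So for $j\le q$, the bundle $\Sym^jN^\vee$ is a sum of bundles $\cE_{\mu+t\omega}$ in which $\mu$ is a nonnegative multiple of $\omega'$, with one exception. For $\Gr(2,n)$ with $n\ge7$ and $j=2$, the summand $\bigwedge^4\CC^{n-2}$ has $\mu=\omega_6$. In all cases $\mu$ is orthogonal to $\Pi$, which proves the vanishing.

The same discussion shows that $H^0(N^\vee(m))$ is zero for $m<2$ and irreducible for $m\ge2$. The singular locus of a nonzero quadric is a proper linear subspace, so it cannot contain $V$. Hence $I_2\to H^0(N^\vee(2))$ is nonzero. Multiplying by linear forms, the equivariant map $I_m\to H^0(N^\vee(m))$ is nonzero for all $m\ge2$, and so it is surjective.
\end{proof}

\begin{proposition}\label{proposition:reflexive}
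For $1\le p\le q$, the map $\Omega^p_R\to\Gamma_*(\bigwedge^p\cP_V)$ is bijective.
\end{proposition}

\begin{proof}
Apply Remark \ref{remark:tools}(b) to $0\to N^\vee\to W\otimes\cO_V(-1)\to\cP_V\to0$. We get a resolution of $\bigwedge^p\cP_V$ of length $p<2q$, with terms $(\Sym^jN^\vee)(j-p)\otimes\bigwedge^{p-j}W$. By Lemma \ref{lemma:conormal} and Remark \ref{remark:tools}(a), all twists of the kernels in this resolution have vanishing $H^1$. So it stays exact after applying $\Gamma_*$. In particular,
\[ \Gamma_*(N^\vee)\otimes{\textstyle\bigwedge^{p-1}}W\to R\otimes{\textstyle\bigwedge^p}W\to\Gamma_*({\textstyle\bigwedge^p}\cP_V)\to0 \]
is exact. Since $I$ surjects onto $\Gamma_*(N^\vee)$, the image of the first map is $dI\wedge\bigwedge^{p-1}W$. Its cokernel is therefore $\Omega^p_R$.
\end{proof}

The cohomology of twisted forms on Hermitian symmetric spaces was studied by Snow \cite{Snow}. We derive the cases we need directly.

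\begin{lemma}\label{lemma:twisted-forms}
We have:
\begin{enumerate}
\item For $p\le q$ and $m\ge1$, the bundle $\Omega^p_V(m)$ has no higher cohomology. If moreover $m\le p$, it has no cohomology.
\item $H^{q-1}(\Omega^{q+1}_V(2))\ne0$.
\item $h^{p,p}(V)=1$ for $p<q$, and $h^{q,q}(V)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ideal with $p$ elements contains only roots of height at most $p$. So for $p\le q$, the only such ideal is $\Psi=\{\beta_1,\dots,\beta_p\}$, up to exchanging $\beta_q$ and $\beta'_q$. This proves (3).

Statement (1) is clear for $p=0$. Let $1\le p\le q$ and $\lambda=m\omega-\sigma_\Psi$. By Remark \ref{remark:roots},
\[ \langle\lambda+\rho,\beta_h\rangle=m+h-(p+1)\qquad\text{for }1\le h\le p. \]
If $1\le m\le p$, this vanishes for $h=p+1-m$. If $m>p$, then $\langle\lambda,\alpha\rangle=m-p-1\ge0$, so $\lambda$ is dominant. This proves (1).

For (2), take the ideal $\Psi=\{\beta_1,\dots,\beta_q,\beta'_q\}$ and $\lambda=2\omega-\sigma_\Psi$. The number $\langle\lambda+\rho,\beta\rangle$ equals $h-q<0$ for $\beta=\beta_h$ with $h<q$. It equals $1$ for $\beta=\beta_q,\beta'_q$, and it is positive for $\beta\in\Phi\setminus\Psi$. So $H^{q-1}(\cE_\lambda)\ne0$.
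\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:examples}]
If $X$ were lci, then $V$ would be a complete intersection. Since $2q<\dim V$, the Lefschetz hyperplane theorem would give $h^{q,q}(V)=1$, contradicting Lemma \ref{lemma:twisted-forms}(3).

By \eqref{equation:atiyah} and Lemma \ref{lemma:twisted-forms}(1), the bundle $\bigwedge^p\cP_V(m)$ has no higher cohomology for $p\le q$ and $m\ge1$. So $X$ is strict $q$-Du Bois, by Proposition \ref{proposition:reflexive} and Lemma \ref{lemma:criterion}. As $\Omega^q_V(2)$ has no cohomology, we have
\[ H^{q-1}({\textstyle\bigwedge^{q+1}}\cP_V(2))\cong H^{q-1}(\Omega^{q+1}_V(2))\ne0. \]
Hence $X$ is not strict $(q+1)$-Du Bois. This proves (1).

For (2), it remains to consider $m=0$. The sheaf $\cO_V$ has no higher cohomology. For $p\ge1$, the sequence \eqref{equation:atiyah} identifies the cohomology of $\bigwedge^p\cP_V$ with the kernel and cokernel of
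\[ c_1(\cO_V(1)):H^{p-1}(\Omega^{p-1}_V)\to H^p(\Omega^p_V). \]
For $p\le q$ this map is nonzero. By Lemma \ref{lemma:twisted-forms}(3), it is bijective for $p<q$ and not surjective for $p=q$. So $X$ is strict $(q-1)$-rational, while $R^qf_*\Omega^q_{\tilde X}(\log E)\ne0$.
\end{proof}

We can lower the dimension of the first example.

\begin{corollary}\label{corollary:dimension-four}
The cone over the quintic del Pezzo threefold $\Gr(2,5)\cap\PP^6$ is strict $1$-rational and not lci.
\end{corollary}

\begin{proof}
Let $V=\Gr(2,5)$. The ring $R$ is Gorenstein of dimension $7$, with $\omega_R=R(-5)$. We first check that $\Omega^1_R$ is a maximal Cohen--Macaulay module. By Proposition \ref{proposition:reflexive}, we need $H^i(\cP_V(m))=0$ for $0<i<6$ and all $m$. For $m\ge0$ this was shown above. For $m<0$, note that $\Omega^1_V=\cE_{-\alpha}$, and that $\langle\rho-\alpha,\beta\rangle$ takes the values $-1,1,1,2,3,4$ on $\Phi$. So $\Omega^1_V(m)$ has no cohomology for $-4\le m\le-1$, and only $H^6$ for $m\le-5$. We conclude by \eqref{equation:atiyah}.

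Let $B$ be the quotient of $R$ by three general linear forms. It is normal and Gorenstein of dimension $4$, and $H^4_\fm(B)$ lives in degrees $\le-2$. It has five minimal equations in codimension three, so it is not lci. In the exact sequence
\[ 0\to B(-1)^{\oplus3}\to\Omega^1_R\otimes_RB\to\Omega^1_B\to0, \]
the first two terms are maximal Cohen--Macaulay over $B$. Hence $H^i_\fm(\Omega^1_B)=0$ for $i\le2$, and $H^3_\fm(\Omega^1_B)$ embeds in $H^4_\fm(B(-1))^{\oplus3}$. Also $H^4_\fm(\Omega^1_B)$ is a quotient of $H^4_\fm(B(-1))^{\oplus7}$. So all the local cohomology of $B$ and of $\Omega^1_B$ lives in negative degrees, and Lemma \ref{lemma:criterion}(2) applies.
\end{proof}

We close by pointing out what our results leave open.

\begin{remark}
The counterexamples in Theorem \ref{theorem:counterexample} concern $k=1$. They are built inside the cone over a Segre variety, which is not strict $2$-Du Bois \cite{KPR}. We do not know whether strict $k$-Du Bois singularities are strict $(k-1)$-rational when $k\ge2$.

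Similarly, Theorem \ref{theorem:examples} stops at the Cayley plane. We do not know a non-lci variety which is strict $5$-Du Bois or strict $4$-rational. By analogy with Hartshorne's conjecture on complete intersections, one may ask whether strict $k$-Du Bois singularities are lci once $k$ exceeds an absolute constant. Theorem \ref{theorem:examples} shows that such a constant would have to be at least $4$.
\end{remark}

\end{document}
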